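\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dr}{dr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\title{Stochastic Gradient Descent in Continuous Time:\\ Global Convergence for Every Multi-Index Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic gradient descent in continuous time (SGDCT) learns the drift of a diffusion from one trajectory. We study it for a neural network with a $d$-dimensional Ornstein--Uhlenbeck input, when the unknown drift is an arbitrary bounded function of $r$ unknown linear combinations of the input. The loss is the ordinary square loss, and both layers are trained together from a random initialization. We prove that the algorithm finds the hidden subspace in time $O(d\log d)$, and that its squared error afterwards has the optimal order $d/t$. This holds for every link function. With independent samples, by contrast, low-degree algorithms need about $d^{k/2}$ samples, where $k$ depends on the link and can be arbitrarily large. The signal comes from the temporal correlations of the data. It is present even when the objective function does not depend on the hidden subspace at all.
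\end{abstract}

\section{Introduction}

SGDCT was introduced by Sirignano and Spiliopoulos \cite{SS17} to estimate continuous-time models while the data arrive. In \cite{SS20} they obtained a convergence rate for strongly convex objectives, and a central limit theorem for objectives with a single critical point, in a fixed dimension. Neural networks with many inputs lie outside both classes. For such models the basic question is whether the algorithm finds the true dynamics from a random start, and how long this takes. We answer it for multi-index models, the standard test case for feature learning.

Consider the diffusion $(X_t,Y_t)\in\R^d\times\R$ given by
\begin{equation}\label{data}
dX_t=-X_t\,dt+\sqrt2\,dB_t,\qquad dY_t=\varphi(U^\top X_t)\,dt+\sigma\,dW_t ,
\end{equation}
where $B$ and $W$ are independent Brownian motions. The link $\varphi:\R^r\to\R$ and the matrix $U\in\R^{d\times r}$, which has orthonormal columns, are unknown. We fit the network
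\[
f(x,\theta)=\eps\,\langle b,\Psi(\Theta^\top x)\rangle,\qquad \theta=(\Theta,b).
\]
The first layer $\Theta\in\R^{d\times N}$ has orthonormal columns, $\Psi$ is a fixed hidden layer, $b$ is the output layer, and $\eps>0$ is a scale. The width $N$ does not grow with $d$.

Write $u_t=\Theta_t^\top X_t$, $X_t^\perp=X_t-\Theta_tu_t$ and $q_t=q(u_t,b_t)$, where $q(u,b)=\nabla_u\langle b,\Psi(u)\rangle$. With the residual $dR_t=dY_t-f(X_t,\theta_t)dt$, the algorithm is
\begin{equation}\label{alg}
\begin{aligned}
db_t&=\Psi(u_t)\,dR_t-\lambda b_t\,dt,\\
d\Theta_t&=\alpha_tX_t^\perp q_t^\top dR_t-\tfrac12\alpha_t^2\sigma^2|X_t^\perp|^2\,\Theta_tq_tq_t^\top dt .
\end{aligned}
\end{equation}
This is SGDCT for the square loss. The output weights $\eps b$ have learning rate $\eps$ and weight decay $\lambda$, and the first layer has learning rate $\alpha_t/\eps$. The projection $X_t^\perp$ and the It\^o correction keep the columns of $\Theta_t$ orthonormal. Each update uses only the current observation. We measure the error by
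\[
\err_t=\|(I-\Theta_t\Theta_t^\top)U\|_F^2 ,
\]
which vanishes exactly when the range of $\Theta_t$ contains that of $U$.

Let $g(x,\theta)=\frac12(f(x,\theta)-\varphi(U^\top x))^2$, and let the objective $\bar g(\theta)$ be its average over $x\sim\mathcal N(0,I_d)$. As in \cite{SS20}, the drift of $\Theta_t$ is, up to the learning rate and the It\^o correction,
\begin{equation}\label{decomp}
-\underbrace{\nabla_\Theta\bar g(\theta_t)}_{\text{descent term}}-\underbrace{\big(\nabla_\Theta g(X_t,\theta_t)-\nabla_\Theta\bar g(\theta_t)\big)}_{\text{fluctuation term}},
\end{equation}
where $\nabla_\Theta$ is the projected gradient. The classical analysis shows that the fluctuation term is negligible. In high dimension, however, the descent term is very weak, since a random $\Theta_0$ has overlap of order $d^{-1/2}$ with $U$. We show that when the output layer has a constant learning rate, the fluctuation term does the learning.

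\subsection{Contributions of this paper}

We attach to the link and the network an explicit $r\times r$ matrix $A$. If $A\succeq\gamma I$, Theorem \ref{T:main} gives, for a constant learning rate $\alpha\le K^{-1}/d$ and $t\le\alpha^{-2}$,
\[
\E\,\err_t\le Kd\big(e^{-\gamma\alpha t/(2N)}+\alpha\big).
\]
The constant $K$ is polynomial in $N$ and independent of $d$. This is the bound one expects for a strongly convex problem started at distance $\sqrt d$ from the minimum. With a learning rate that eventually decays like $1/t$, we obtain $\err_t=O(d/t)$ in probability for $t\ge Kd\log d$ (Corollary \ref{C:rates}). The time is optimal up to the logarithm, and the rate is optimal for Lipschitz links.

Theorem \ref{T:links} shows that $A$ is positive definite for \emph{every} link, both for a hidden layer with Gaussian activation and for one fixed finite-dimensional network. A linear layer with the usual root-mean-square normalization already suffices for every centered single-index model. Theorem \ref{T:function} shows that a further $O(d)$ units of time suffice to learn the drift itself.

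For example, SGDCT recovers the subspace of the Gaussian parity $\prod_{i\le r}\operatorname{sign}(z_i)$ in time $r^{O(1)}d\log d$. From independent samples, low-degree algorithms need $d^{r/2-o(1)}$ samples for each fixed $r$ \cite{DLB}.

There are two main difficulties. First, the output layer and the preactivations $u_t$ move on the same time scale as the data and feed back on each other. The law that must be averaged is therefore not Gaussian and is not explicit. We control it with a Poisson equation whose bounds do not depend on $d$. Second, the signal at initialization has size $d^{-1/2}$, so the error in the averaged drift must be small \emph{relative} to the overlap. We obtain this from the symmetries of the network.

\subsection{Literature Review}

For SGDCT in fixed dimension, see \cite{SS17,SS20} and the quantitative central limit theorem in \cite{BDS}.

With independent Gaussian samples, the time taken by online gradient descent is governed by the information exponent \cite{BGJ} and the leap complexity \cite{ABM}. Our architecture is that of Bietti, Bruna and Pillaud-Vivien \cite{BBP}. They study the population gradient flow with a perfectly trained link, and find a sequence of saddles with polynomially long escape times. Reusing samples or separating the learning rates of the layers can reduce the exponent \cite{Dandi,Lee,Arn,TME}, and generic targets of generative exponent two can be learned from nearly $d$ samples \cite{ZWFL}. For general links there is a barrier: the generative exponent or generative leap $k^*$ gives a low-degree lower bound of $d^{k^*/2-o(1)}$ independent samples \cite{DPLB,DLB}.

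The idea that correlated examples can help is old. Wiegerinck and Heskes \cite{WH} studied their effect on plateaus in online learning, and Bshouty, Mossel, O'Donnell and Servedio \cite{BMOS} learned DNF formulas from a random walk. The closest work is that of Cornacchia, Mikulincer and Mossel \cite{CMM}. They learn Boolean juntas from a random walk in nearly linear time, using layerwise training and a temporal-difference loss that compares consecutive samples. They also prove a lower bound for pointwise losses with large batches. They observe numerically that the square loss with batch size one succeeds, and leave its explanation open. Our results give such an explanation in the Gaussian, continuous-time setting. We do not treat the hypercube or discrete time.

Several tools are borrowed. Poisson equations are used as in \cite{PV,SS20}, and perturbed Lyapunov functions as in \cite{Kushner}. The averaged dynamics resemble Oja's subspace flow \cite{Oja}, and $A$ turns out to be a smoothed version of the gradient outer product used for dimension reduction \cite{HJPS}.

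\subsection{Organization of Paper}

Section \ref{S:main} contains the conditions and the results. The three theorems are proven in Sections \ref{S:proof}, \ref{S:links} and \ref{S:function}. Section \ref{S:insights} discusses the mechanism and the optimality of the rates. Appendix \ref{S:app} proves the moment bounds and the estimates for the Poisson equation.

\section{Main Results}\label{S:main}

Throughout, $\lambda>0$ is fixed. We write $|\cdot|$ for Euclidean, Frobenius and Hilbert norms, and $\|\cdot\|$ for operator norms.

\begin{condition}\label{A:data}
The link $\varphi$ is Borel measurable, $|\varphi|\le1$ and $0\le\sigma\le1$. Initially $X_0\sim\mathcal N(0,I_d)$, $b_0=0$, and $\Theta_0$ is uniform among matrices with orthonormal columns. The variables $X_0,\Theta_0,B,W$ are independent.
\end{condition}

Any bounded link and any noise level can be brought to this form by rescaling $Y$. The next condition says that the hidden layer is smooth and rotation invariant.

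\begin{condition}\label{A:net}
The map $\Psi$ takes $\R^N$ to a separable Hilbert space, and
\[
\langle\Psi(u),\Psi(u')\rangle=F\big(|u|^2/N,\ |u'|^2/N,\ u\cdot u'/N\big).
\]
The map $\Psi$ and its first six derivatives are bounded by $L$. The first and second derivatives of $F$ are bounded by $L$ on the cone $\{s_1,s_2\ge0,\ s_3^2\le s_1s_2\}$. Neither $F$ nor $L$ depends on $N$.
\end{condition}

Let $Z,Z'$ be jointly Gaussian standard vectors in $\R^r$ with $\E[ZZ'^\top]=\rho I$. Write $F_j=\partial F/\partial s_j$, and define the symmetric matrix
\begin{equation}\label{defA}
A=\int_0^1\rho^{\lambda-1}\E\Big[\varphi(Z)\varphi(Z')\big\{F_3\,(ZZ'^\top-\rho I)+2F_1\,(ZZ^\top-I)\big\}\Big]d\rho ,
\end{equation}
with $F_1$ and $F_3$ evaluated at $(1,1,\rho)$.

\begin{condition}\label{A:gap}
$A\succeq\gamma I$ for some $\gamma\in(0,1]$.
\end{condition}

\begin{condition}\label{A:rate}
The learning rate is deterministic, positive and locally Lipschitz, and $0\le-\dot\alpha_t\le\frac{\gamma}{4N}\alpha_t^2$.
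\end{condition}

Constant rates are allowed. So is $\alpha_t=C_\alpha/(C_0+t)$ with $C_\alpha\ge4N/\gamma$, which is the analogue of the lower bound on $C_\alpha$ in \cite{SS20}. Set
\[
\Pi_t=\exp\Big(-\frac{\gamma}{2N}\int_0^t\alpha_s\,ds\Big).
\]

\begin{theorem}\label{T:main}
Assume Conditions \ref{A:data}--\ref{A:rate}. There is a constant $C$, depending only on $L$ and $\lambda$, with the following property. Suppose that
\[
N\ge C(r+\gamma^{-2}),\qquad d\ge2N,\qquad \eps\le N^{-C},\qquad d\alpha_0\le N^{-C}.
\]
Then, for every $t$ with $\int_0^t\alpha_s^2ds\le1$ and every $\delta\in(0,1)$,
\begin{align}
\E\,\err_t&\le N^Cd\,(\Pi_t+\alpha_0),\label{main1}\\
\PP\big(\err_t>\delta^{-1}N^Cd\,(\Pi_t+\alpha_t)\big)&\le\delta+N^Cd\alpha_0 .\label{main2}
\end{align}
\end{theorem}

\begin{corollary}\label{C:rates}
Assume Conditions \ref{A:data}--\ref{A:gap}, and let $N,d,\eps$ be as in Theorem \ref{T:main}. There is $C'=C'(L,\lambda)$ such that the following hold.
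\begin{enumerate}
\item For $T\ge3$, the constant rate $\alpha=2N\log T/(\gamma T)$ gives
\[\E\,\err_T\le N^{C'}d\,\frac{\log T}{T}.\]
\item Let $\alpha_0=\delta N^{-C}/d$, $T_0=\frac{2N}{\gamma\alpha_0}\log\frac1{\alpha_0}$ and $\alpha_t^{-1}=\alpha_0^{-1}+\frac{\gamma}{4N}(t-T_0)_+$. Then
\[
\PP\Big(\err_t>\frac{N^{C'}d}{\delta\, t}\Big)\le2\delta\qquad\text{for every }t\ge N^{C'}\frac d\delta\log\frac d\delta .
\]
\end{enumerate}
\end{corollary}

We now verify Condition \ref{A:gap}. Call $\varphi$ \emph{irreducible} if it is not almost everywhere equal to a function of the projection onto a proper subspace of $\R^r$. Every nonconstant link becomes irreducible once its unused directions are removed. Put $\hat u=u/\sqrt N$. The following three networks satisfy Condition \ref{A:net}.
\begin{enumerate}
\item[(a)] \emph{Gaussian activation.} Let $\psi_\nu$ be the $\mathcal N(1,\nu)$ density, and let $\Psi(u)$ be the function $w\mapsto\psi_\nu(w\cdot\hat u)$ in $L^2(\mathcal N(0,I_N))$. This is an infinitely wide hidden layer with Gaussian weights $w$.
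\item[(b)] \emph{Cubic features.} $\Psi(u)=e^{1-|\hat u|^2}\big(\hat u,\ 3^{-1/2}|\hat u|^2\hat u^{\otimes3}\big)\in\R^{N+N^3}$.
\item[(c)] \emph{Normalization.} $\Psi(u)=\varsigma(|\hat u|^2)\hat u$, where $\varsigma$ is smooth and $\varsigma(s)=s^{-1/2}$ for $s\ge1/2$. Thus $\Psi(u)=u/|u|$ away from the origin.
\end{enumerate}

\begin{theorem}\label{T:links}
Let $\varphi$ be bounded, measurable and irreducible. Then $A$ is positive definite
\begin{enumerate}
\item for network (a), whenever $\nu$ is sufficiently small;
\item for network (b);
\item for network (c), if $r=1$, $\E\varphi(Z)=0$ and $\lambda<4$.
\end{enumerate}
For network (b) and $\varphi(z)=\prod_{i\le r}\operatorname{sign}(z_i)$, one has $A\succeq c\,r^{-5}I$ with $c=c(\lambda)>0$.
\end{theorem}

Once the subspace is found, the link can be fitted. We freeze $\Theta$ at a time $T_1$ and train the output weights $\beta$ of $\langle\beta,\Psi(\Theta^\top x)\rangle$ without weight decay:
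\begin{equation}\label{stage2}
d\beta_t=d^{-1}\Psi(u_t)\big(dY_t-\langle\beta_t,\Psi(u_t)\rangle dt\big),\qquad\beta_{T_1}=0 .
\end{equation}

\begin{theorem}\label{T:function}
Assume Condition \ref{A:data}, let $\varphi$ be irreducible, and let $\delta>0$. There are $\nu,N,\eps,a,C_1,C_2$, independent of $d$ and $U$, with the following property. Run \eqref{alg} for network (a) with $\alpha_t=a/d$ until $T_1=C_1d\log d$, and then run \eqref{stage2} for a time $C_2d$. For all large $d$, the resulting network satisfies $\E\,\bar g\le\delta$.
\end{theorem}

In the proofs, $C$ and $c$ are positive constants that depend only on $L$ and $\lambda$, and $K$ is a constant bounded by $N^C$. They may change between occurrences. Note that $r,\gamma^{-1}\le N$. We write $\dr(\cdot)$ for the drift of an It\^o process.

\section{Proof of global convergence}\label{S:proof}

We first reduce to smooth links. The Gaussian mollifications $\varphi_n$ of $\varphi$ are bounded by $1$, have bounded derivatives of all orders, and converge to $\varphi$ in Gaussian $L^2$. Their matrices converge to $A$. Since the coefficients of \eqref{alg} are locally Lipschitz in $(\Theta,b)$, the corresponding solutions converge in probability. Both \eqref{main1} and \eqref{main2} pass to the limit. We may therefore assume that $\varphi$ is smooth with bounded derivatives and that $A\succeq\frac34\gamma I$, provided that no constant depends on those derivatives.

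Put $z_t=U^\top X_t$, $M_t=U^\top\Theta_t$ and $\ell=\varphi(z)-\eps\langle b,\Psi(u)\rangle$, so that $dR=\ell\,dt+\sigma dW$. From \eqref{alg},
\begin{align}
dM&=\alpha(z-Mu)q^\top dR-\tfrac12\alpha^2\sigma^2|X^\perp|^2Mqq^\top dt,\label{dM}\\
du&=-u\,dt+\sqrt2\,\Theta^\top dB+\alpha|X^\perp|^2q\,dR-\tfrac12\alpha^2\sigma^2|X^\perp|^2qq^\top u\,dt.\label{du}
\end{align}
The overlap $M$ is slow and $y=(z,u,b)$ is fast. Since $|X^\perp|^2\approx d$, we compare $y$ with the \emph{frozen system}
\begin{equation}\label{frozen}
\begin{aligned}
dz&=-z\,dt+\sqrt2\,U^\top dB,\\
du&=-u\,dt+\sqrt2\,\Theta^\top dB+a\,q\,dR,\\
db&=-\lambda b\,dt+\Psi(u)\,dR,
\end{aligned}
\end{equation}
in which $\pi=(\Theta,a,\eps)$ is a fixed parameter. Let $\mathcal L_\pi$ be its generator, and let
\[
h(y,\pi)=\ell\,(z-U^\top\Theta u)\,q^\top .
\]
The fast variables are measured by
\begin{gather*}
\omega=1+|z|+|u|+\xi^2+e^{\kappa|b|^2},\\
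\W_n=1+|z|^{2n}+|u|^{2n}+\xi^{4n}+e^{2n\kappa|b|^2}\asymp\omega^{2n}.
\end{gather*}
Here $\xi=(|X|^2-d)/\sqrt d$ for the algorithm, and $\xi=0$ for the frozen system.

The letter $m$ denotes an absolute integer, which is enlarged finitely many times. Only finitely many $n$ are used, and they do not depend on $\kappa$. We choose $\kappa>0$ small enough for all of them, and then choose a small $a_*>0$. Both depend only on $L$ and $\lambda$. The next two lemmas are proven in Appendix \ref{S:app}.

\begin{lemma}\label{L:mom}
We have $\dr(\W_n)\le K-\W_n$ for the algorithm if $d\alpha_0,\eps\le a_*$, and for the frozen system if $\|\Theta\|\le3$ and $|a|,|\eps|\le3a_*$. For the algorithm, $\sup_t\E\W_n(t)\le K$.
\end{lemma}

\begin{lemma}\label{L:poisson}
Let $\|\Theta\|<2$ and $|a|,|\eps|<2a_*$. For the frozen system, $\bar h(\pi)=\lim_{t\to\infty}\E h(y_t,\pi)$ exists and does not depend on $y_0$. Its derivatives up to order three are bounded by $K$. There is a $C^3$ function $\chi(y,\pi)$ with $\mathcal L_\pi\chi=\bar h-h$. This function and its derivatives in $(u,b,\pi)$ up to order three are bounded by $K\omega^m$.
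\end{lemma}

Derivatives in $\Theta$ are taken in directions of unit Frobenius norm.

\subsection{The averaged drift}

Let $\Theta$ have orthonormal columns. Write the singular value decomposition of $M=U^\top\Theta$ as
\[
M=\sum_{i=1}^r\cos\vt_i\;v_ie_i^\top,\qquad\vt_i\in[0,\pi/2].
\]
The $\vt_i$ are the principal angles between the two subspaces, and $\err=\sum_i\sin^2\vt_i$.

\begin{lemma}\label{L:drift}
Suppose that $N\ge C(r+\gamma^{-2})$, $\eps\le N^{-C}$ and $0\le a\le a_*$. Then, for each $i$,
\[
v_i^\top\bar h(\Theta,a,\eps)e_i\ge\frac{\gamma}{2N}\sin^2\vt_i\cos\vt_i-Ka\cos\vt_i .
\]
\end{lemma}

\begin{proof}
Write $v=v_i$ and $e=e_i$. We have $\Theta e=\cos\vt_i\,Uv+\sin\vt_i\,n$, where $n$ is a unit vector orthogonal to the ranges of $U$ and $\Theta(I-ee^\top)$. If $\vt_i=0$, any such $n$ may be chosen. The vector $Uv$ is also orthogonal to the range of $\Theta(I-ee^\top)$. Hence
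\[
\Theta_\vt=\Theta(I-ee^\top)+(\cos\vt\,Uv+\sin\vt\,n)e^\top
\]
has orthonormal columns for every real $\vt$. Define $H(\vt,a,\eps)=v^\top\bar h(\Theta_\vt,a,\eps)e$.

\emph{Step 1: symmetries.} For matrices with orthonormal columns, the law of \eqref{frozen} depends on $\Theta$ only through $M$. So $H$ is even in $\vt$.

At $\vt=\pi/2$ we have $Me=0$. Let $O=I-2ee^\top$, so that $MO=M$. By Condition \ref{A:net} there is an orthogonal map $\hat O$ with $\hat O\Psi(u)=\Psi(Ou)$, and then $q(Ou,\hat Ob)=Oq(u,b)$. The process $(z,Ou,\hat Ob)$ solves \eqref{frozen} with $\Theta_\vt O$ in place of $\Theta_\vt$, and this transformation sends $h$ to $hO$. Therefore $\bar h=\bar hO$, which gives $H(\pi/2,a,\eps)=0$.

If $a=0$, we may take $z_t=U^\top X_t$ and $u_t=\Theta_\vt^\top X_t$. Put $\zeta_1=Uv\cdot X$ and $\zeta_2=n\cdot X$. Then
\begin{equation}\label{angles}
\begin{gathered}
u_e:=u\cdot e=\cos\vt\,\zeta_1+\sin\vt\,\zeta_2,\\
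v^\top(z-Mu)=\sin\vt\,(\sin\vt\,\zeta_1-\cos\vt\,\zeta_2).
\end{gathered}
\end{equation}
In particular, $H(0,0,\eps)=0$.

\emph{Step 2: removing the feedback.} Let $\vt\in[0,\pi/2]$. The difference $H(\vt,a,\eps)-H(\vt,0,\eps)$ vanishes at $\pi/2$, and its $\vt$-derivative is at most $Ka$ by Lemma \ref{L:poisson}. Thus
\begin{equation}\label{fb1}
|H(\vt,a,\eps)-H(\vt,0,\eps)|\le Ka\cos\vt .
\end{equation}
The difference $H(\vt,0,\eps)-H(\vt,0,0)$ is even and vanishes at $0$ and $\pi/2$. Its first two derivatives are at most $K\eps$. Thus
\begin{equation}\label{fb2}
|H(\vt,0,\eps)-H(\vt,0,0)|\le K\eps\sin^2\vt\cos\vt .
\end{equation}

\emph{Step 3: the system without feedback.} For $a=\eps=0$, the stationary output layer is
\[
b_0=\int_0^\infty e^{-\lambda s}\Psi(u_{-s})\varphi(z_{-s})\,ds
\]
plus a $W$-integral whose conditional mean given $X$ is zero. Put $\rho=e^{-s}$, and use primes for variables at time $-s$. Let $\mathbf s=(|u|^2,|u'|^2,u\cdot u')/N$. Differentiating the identity in Condition \ref{A:net} and using \eqref{angles}, we get
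\[
H(\vt,0,0)=\frac{\sin\vt}{N}\int_0^1\rho^{\lambda-1}J_\rho(\vt)\,d\rho,
\]
where
\[
J_\rho(\vt)=\E\Big[\varphi(z)\varphi(z')(\sin\vt\,\zeta_1-\cos\vt\,\zeta_2)\big\{F_3(\mathbf s)u_e'+2F_1(\mathbf s)u_e\big\}\Big].
\]
The pair $(\zeta_2,\zeta_2')$ is independent of $z$, $z'$, and the components of $u,u'$ orthogonal to $e$. If $\mathbf s$ is replaced by $\mathbf s^*=(1,1,\rho)$, then $J_\rho$ becomes
\[
\sin\vt\cos\vt\;\E\Big[\varphi(z)\varphi(z')\big\{F_3(\mathbf s^*)(\zeta_1\zeta_1'-\rho)+2F_1(\mathbf s^*)(\zeta_1^2-1)\big\}\Big].
\]
Let $G_\rho(\vt)$ be the error made by this replacement. Since $\|\mathbf s-\mathbf s^*\|_{L^4}\le CN^{-1/2}$ and $\|\partial_\vt\mathbf s\|_{L^4}\le C/N$, we have $|\partial_\vt G_\rho|\le CN^{-1/2}$. At $\vt=0$ and at $\vt=\pi/2$, changing the sign of $(\zeta_2,\zeta_2')$ preserves $\mathbf s$ and changes the sign of the integrand. So $G_\rho$ vanishes at both ends, and $|G_\rho|\le CN^{-1/2}\sin\vt\cos\vt$. Comparing with \eqref{defA},
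\[
H(\vt,0,0)\ge\frac{\sin^2\vt\cos\vt}{N}\big(v^\top Av-CN^{-1/2}\big).
\]
The lemma follows from this bound, \eqref{fb1}, \eqref{fb2} and $A\succeq\frac34\gamma I$.
\end{proof}

\subsection{A perturbed Lyapunov function}

Let
\[
Q=MM^\top,\qquad S=\tr Q^{-1},\qquad V=S-r=\sum_i\tan^2\vt_i\ \ge\ \err .
\]
We regard $V$ as a function of $M$. For a perturbation $\Delta$, put $\tilde M=Q^{-1/2}M$ and $\tilde\Delta=Q^{-1/2}\Delta$. Then
\[
(M+\Delta)(M+\Delta)^\top=Q^{1/2}\big(I+\tilde M\tilde\Delta^\top+\tilde\Delta\tilde M^\top+\tilde\Delta\tilde\Delta^\top\big)Q^{1/2}.
\]
Since $\|\tilde M\|=1$ and $|\tilde\Delta|\le S^{1/2}|\Delta|$, expanding the inverse gives
\begin{equation}\label{DV}
\|D^jV\|\le CS^{1+j/2},\qquad j=1,2,3 .
\end{equation}
Moreover $\nabla V=-2Q^{-2}M=-2\sum_i\cos^{-3}\vt_i\,v_ie_i^\top$. With $\mu=\gamma/N$, Lemma \ref{L:drift} gives
\begin{equation}\label{key}
\langle\nabla V,\bar h\rangle\le-\mu V+KaS .
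\end{equation}

From now on, $\bar h$ and $\chi$ are evaluated along the algorithm, with $\pi_t=(\Theta_t,d\alpha_t,\eps)$. Let $\eta=N^{-C}$ be a small number, to be fixed below. The constants $K$ in this subsection do not depend on $\eta$. Assume that $d\alpha_0\le\eta^2$, and define
\[
\tau=\inf\{t\ge0:\ \alpha_0S_t\ge\eta\ \text{ or }\ \alpha_t\W_m(t)\ge1\}.
\]
All estimates below are for $t\le\tau$, on the event $\{\tau>0\}$. There $\alpha S\le\eta$ and $\sqrt\alpha\,\omega^m\le C$. Considering separately $V\ge r$, where $S\le2V$, and $V<r$, where $S\le 2r$, we obtain
\begin{align}
\alpha^2S(d+S)&\le4\eta\alpha V+Kd\alpha^2,\label{split1}\\
\alpha\omega^mS^{3/2}&\le C\sqrt\eta\,V+K\alpha\omega^m .\label{split2}
\end{align}

\emph{The drift of $V$.} The last term of \eqref{dM} contributes
\[
\alpha^2\sigma^2|X^\perp|^2q^\top M^\top Q^{-2}Mq\le\alpha^2|X|^2|q|^2S .
\]
By \eqref{DV}, the second-order term in It\^o's formula is at most $K\omega^m\alpha^2S^2$. Hence
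\begin{equation}\label{drV}
\big|\dr(V)-\alpha\langle\nabla V,h\rangle\big|\le K\omega^m\alpha^2S(d+S).
\end{equation}

\emph{The drift of $\chi$.} The dynamics of $(y_t,\pi_t)$ differ from the frozen dynamics in four ways.
\begin{itemize}
\item The gain in \eqref{du} differs from $d\alpha$ by $\alpha(\sqrt d\,\xi-|u|^2)$.
\item Equation \eqref{du} has an extra drift of size $O(\alpha^2d\,\omega^m)$.
\item The drift and the $W$-coefficient of $\Theta_t$ have Frobenius norm $O(\alpha\sqrt d\,\omega^m)$.
\item The parameter $a=d\alpha$ moves at speed at most $d\alpha^2\le\alpha$.
\end{itemize}
None of these changes involves $B$ or the equation for $z$. So only derivatives of $\chi$ in $(u,b,\pi)$ appear in the difference of the generators, and Lemma \ref{L:poisson} gives
\begin{equation}\label{drchi}
|\dr(\chi)-(\bar h-h)|\le K\omega^m\alpha\sqrt d .
\end{equation}
For the same reason, the $W$-coefficient of $\chi$ is at most $K\omega^m$. This is the only coefficient that enters the covariation with $M$, because $M$ is driven by $W$ alone.

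\emph{First correction.} Let $\Phi^1=\alpha\langle\nabla V,\chi\rangle$. By the product rule, \eqref{DV} and \eqref{drchi},
\[
\big|\dr(\Phi^1)-\alpha\langle\nabla V,\bar h-h\rangle\big|\le K\omega^m\big(\alpha^2\sqrt d\,S^{3/2}+\alpha^2S^2+\alpha^3S^{5/2}\big).
\]
The first term on the right accounts for \eqref{drchi} and $\dot\alpha$. The second accounts for the drift of $M$ and the covariation, and the third for $D^3V$. Their sum is at most $K\omega^m\alpha^2S(d+S)$. Adding \eqref{drV}, and using \eqref{key} and \eqref{split1},
\begin{equation}\label{first}
\dr(V+\Phi^1)\le-\mu\alpha V+K\W_m\,(\eta\alpha V+d\alpha^2).
\end{equation}
Also, \eqref{split2} gives $|\Phi^1|\le K\sqrt\eta\,V+K\alpha\omega^m$.

\emph{Second correction.} The weight $\W_m$ in \eqref{first} is unbounded and correlated with $V$. We absorb it with $\Phi^2=\sqrt\eta\,\alpha\W_mV$. The drift and the $W$-coefficient of $V$ are at most $K\alpha\omega^6S^{3/2}$. The $W$-coefficient of $\W_m$ is at most $C\omega^2\W_m$. Taking $m\ge8$, we obtain from Lemma \ref{L:mom} and \eqref{split2} that
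\begin{align*}
\dr(\alpha\W_mV)&\le\alpha(K-\W_m)V+K\alpha\W_m\cdot\alpha\omega^mS^{3/2}\\
&\le\alpha\big(K-\tfrac12\W_m\big)V+K\alpha^2\W_m^2
\end{align*}
when $\eta$ is small.

Finally, set
\[
\Phi=V+\Phi^1+\Phi^2+\alpha^2\W_{3m}.
\]
The last term has drift at most $K\alpha^2$. Fix $\eta=N^{-C}$ so small that $K\sqrt\eta\le\mu/4$ for all the constants above. The term $-\frac12\sqrt\eta\,\alpha\W_mV$ then dominates $K\eta\alpha\W_mV$, and
\begin{gather}
\dr(\Phi)\le-\tfrac34\mu\alpha V+Kd\alpha^2\W_{3m},\label{drPhi}\\
\tfrac12V+\alpha^2\W_{3m}-K\alpha\omega^m\le\Phi\le\tfrac32V+K\alpha\W_{3m}.\label{sand}
\end{gather}
In particular,
\begin{equation}\label{drPhi2}
\dr(\Phi)\le-\tfrac12\mu\alpha\Phi+Kd\alpha^2\W_{3m}.
\end{equation}
Since $K\alpha\omega^m\le K\sqrt\alpha\le1$, we have $\Phi\ge-1$. If $\tau$ is finite, then at time $\tau$ either $V=\eta/\alpha_0-r$, or $\alpha^2\W_{3m}\ge c\alpha^2\W_m^3\ge c/\alpha_0$. In both cases
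\begin{equation}\label{exit}
\Phi_\tau\ge\frac{\eta}{4\alpha_0}.
\end{equation}

\subsection{Conclusion of the proof}

By rotation invariance, $V_0$ has the law of $\tr\big((G_1^\top G_1)^{-1}G_2^\top G_2\big)$, where $G_1$ and $G_2$ are independent standard Gaussian matrices of sizes $N\times r$ and $(d-N)\times r$. The mean of an inverse Wishart matrix gives
\[
\E V_0=\frac{r(d-N)}{N-r-1}\le d .
\]
We now absorb $1/\eta$ into $K$. Markov's inequality gives $\PP(\tau=0)\le Kd\alpha_0$, and \eqref{sand} gives $\E[\Phi_0;\tau>0]\le Kd$.

Before $\tau$, all stochastic integrands are bounded on finite time intervals. If $\int_0^t\alpha_s^2ds\le1$, then \eqref{drPhi} and Lemma \ref{L:mom} give $\E[\Phi_{t\wedge\tau};\tau>0]\le Kd$. Together with \eqref{exit} and $\Phi\ge-1$, this yields
\begin{equation}\label{ptau}
\PP(\tau\le t)\le Kd\alpha_0 .
\end{equation}
Next, apply \eqref{drPhi2} to $\Phi_t/\Pi_t$. Condition \ref{A:rate} implies $\frac{d}{dt}(\alpha_t/\Pi_t)\ge\frac\mu4\alpha_t^2/\Pi_t$, so
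\[
\E\big[\Phi_{t\wedge\tau}/\Pi_{t\wedge\tau};\tau>0\big]\le Kd+Kd\int_0^t\frac{\alpha_s^2}{\Pi_s}\,ds\le Kd\Big(1+\frac{\alpha_t}{\Pi_t}\Big).
\]
The contribution of $\{0<\tau\le t\}$ is nonnegative by \eqref{exit}. Discarding it and using \eqref{sand},
\begin{equation}\label{final}
\E[\err_t;\tau>t]\le\E[V_t;\tau>t]\le Kd\,(\Pi_t+\alpha_t).
\end{equation}
Since $\err_t\le r$, the bounds \eqref{ptau} and \eqref{final} give \eqref{main1}. With Markov's inequality they give \eqref{main2}. This proves Theorem \ref{T:main}. \qed

\begin{proof}[Proof of Corollary \ref{C:rates}]
In the first part, $\Pi_T=1/T$. If $d\alpha\le N^{-C}$, then $T\ge N^Cd$. Hence $\alpha^2T\le1$ for $C$ large, and \eqref{main1} applies. Otherwise the bound follows from $\err_T\le r$ by enlarging $C'$.

In the second part,
\[
\int_0^\infty\alpha_t^2dt=\frac{2N\alpha_0}{\gamma}\Big(\log\frac1{\alpha_0}+2\Big)\le1 .
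\]
For $t\ge2T_0$ we have $\Pi_t=\alpha_t^2/\alpha_0\le\alpha_t\le8N/(\gamma t)$. Now apply \eqref{main2}.
\end{proof}

\section{Proof of positivity for every link}\label{S:links}

Fix a unit vector $v$, and put $\zeta=v\cdot Z$ and $\zeta'=v\cdot Z'$. The variables $\zeta_\pm=(\zeta\pm\zeta')/\sqrt{2(1\pm\rho)}$ are independent standard normals. Symmetrizing \eqref{defA} in $Z$ and $Z'$ gives
\begin{equation}\label{pm}
v^\top Av=\frac12\int_0^1\rho^{\lambda-1}\E\Big[\varphi(Z)\varphi(Z')\big\{k_+(\zeta_+^2-1)-k_-(\zeta_-^2-1)\big\}\Big]d\rho,
\end{equation}
where $k_\pm=(1\pm\rho)(F_3\pm2F_1)$.

Write $\varphi(Z)=\sum_{n,l\ge0}\mathsf h_n(\zeta)\varphi_{n,l}$. Here $\mathsf h_n$ are the orthonormal Hermite polynomials, and $\varphi_{n,l}$ lies in the $l$-th Wiener chaos of the component of $Z$ orthogonal to $v$. Give $(\zeta,\zeta')$ a correlation $\rho_1$, and keep the other correlations equal to $\rho$. Then
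\[
\E[\varphi(Z)\varphi(Z')]=\sum_{n,l}\rho_1^n\rho^l\,\E\varphi_{n,l}^2 .
\]
Differentiate at $\rho_1=\rho$, on the left through the Gaussian density. This gives
\begin{equation}\label{score}
\begin{aligned}
\Gamma_v(\rho)&:=\frac12\E\Big[\varphi(Z)\varphi(Z')\Big\{\frac{\zeta_+^2-1}{1+\rho}-\frac{\zeta_-^2-1}{1-\rho}\Big\}\Big]\\
&\phantom{:}=\sum_{n,l}n\rho^{n+l-1}\E\varphi_{n,l}^2 .
\end{aligned}
\end{equation}
By irreducibility, $\Gamma_v(\rho)>0$ for $0<\rho<1$. Consequently,
\begin{equation}\label{balanced}
k_\pm=\frac{k(\rho)}{1\pm\rho}\ \text{ with }k>0\quad\Longrightarrow\quad v^\top Av=\int_0^1\rho^{\lambda-1}k(\rho)\Gamma_v(\rho)\,d\rho>0 .
\end{equation}

\emph{Network (b).} Here $F=e^{2-s_1-s_2}(s_3+s_1s_2s_3^3/3)$. At $(1,1,\rho)$ we have $F_3=1+\rho^2$ and $F_1=-\rho$. So \eqref{balanced} holds with $k=(1-\rho^2)^2$.

For the parity, sign changes and permutations of the coordinates show that $A$ is a multiple of $I$. Along a coordinate axis, the arcsine law gives
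\[
\Gamma_v(\rho)=\frac{2}{\pi\sqrt{1-\rho^2}}\Big(\frac2\pi\arcsin\rho\Big)^{r-1}.
\]
For $1-\rho\in[1/(4r^2),1/(2r^2)]$ we have $\frac2\pi\arcsin\rho\ge1-1/r$, and so $k\Gamma_v\ge cr^{-3}$. Integrating over this interval gives $A\succeq cr^{-5}I$.

\emph{Network (a).} The function $F$ is the density at $(1,1)$ of a centered Gaussian pair with variances $s_1+\nu$, $s_2+\nu$ and covariance $s_3$. At $(1,1,\rho)$, with $s=1+\nu$,
\begin{gather*}
F=\frac{e^{-1/(s+\rho)}}{2\pi\sqrt{s^2-\rho^2}},\\
F_3+2F_1=F\Big(\frac{2}{(s+\rho)^2}-\frac1{s+\rho}\Big),\qquad F_3-2F_1=\frac{F}{s-\rho}.
\end{gather*}
Thus $|k_\pm|\le C(1-\rho)^{-1/2}$ uniformly in $\nu$. As $\nu\to0$, we have $k_\pm\to k/(1\pm\rho)$, where $k=(1-\rho)F|_{\nu=0}>0$. By dominated convergence in \eqref{pm}, $A$ converges to a matrix of the form \eqref{balanced}. Hence $A\succ0$ for small $\nu$.

\emph{Network (c).} Here $F_3=1$ and $2F_1=-\rho$. Write $\varphi=\sum_{n\ge1}c_n\mathsf h_n$. We use
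\begin{gather*}
\E[\mathsf h_n(Z')(Z'-\rho Z)\mid Z]=(1-\rho^2)\sqrt n\,\rho^{n-1}\mathsf h_{n-1}(Z),\\
Z\mathsf h_n=\sqrt{n+1}\,\mathsf h_{n+1}+\sqrt n\,\mathsf h_{n-1}.
\end{gather*}
With $w_n=\int_0^1\rho^{\lambda+n-1}(1-\rho^2)d\rho$, these identities give
\[
A=\sum_{n\ge1}nw_{n-1}c_n^2+\sum_{n\ge1}\sqrt{(n+1)(n+2)}\,w_{n+1}c_nc_{n+2}.
\]
Now use $2\sqrt{(n+1)(n+2)}\,|c_nc_{n+2}|\le(n+1)c_n^2+(n+2)c_{n+2}^2$ and $w_{n+1}/w_{n-1}=(n+\lambda-1)/(n+\lambda+3)$. We obtain
\[
A\ge\frac12\sum_{n\ge1}\big(nw_{n-1}-(n+1)w_{n+1}\big)c_n^2=\frac12\sum_{n\ge1}w_{n-1}\frac{3n+1-\lambda}{n+\lambda+3}\,c_n^2>0 .
\]
This proves Theorem \ref{T:links}. \qed

\section{Proof that the drift is learned}\label{S:function}

Choose $\nu$ so that $A\succ0$ and $\psi_\nu^{(j)}(0)\ne0$ for every $j$. The second requirement excludes only countably many values. Fix $N$ and $\eps$ as in Theorem \ref{T:main}, and take $C_1=4N/(\gamma a)$. For small $a$ and large $d$, \eqref{main1} gives
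\begin{equation}\label{small}
\E\,\err_{T_1}\le N^C(a+1/d).
\end{equation}

The functions $\langle\beta,\Psi(\cdot)\rangle$ are dense in $L^2(\mathcal N(0,I_N))$. Indeed, if $G$ is orthogonal to all of them, then the smooth function $w\mapsto\E[G(u)\psi_\nu(w\cdot\hat u)]$ vanishes. Differentiating at $w=0$ shows that $G$ is orthogonal to all polynomials, so $G=0$.

Given $\delta_1>0$, we can therefore approximate $\varphi(u_1,\dots,u_r)$ to within $\delta_1$ by an output layer of some norm $\Lambda_1$. By rotation invariance, an output layer $\beta^*$ of the same norm approximates $\varphi(\tilde z)$, where $\tilde z=\sum_iv_i(e_i\cdot u)$ and $v_i,e_i$ are the singular vectors of $M_{T_1}$. For a fresh Gaussian input, $z$ and $\tilde z$ are standard Gaussian, and
\[
\E|z-\tilde z|^2=2\sum_i(1-\cos\vt_i)\le2\err_{T_1}.
\]
Approximating $\varphi$ in $L^2$ by Lipschitz functions shows that $\E(\varphi(z)-\varphi(\tilde z))^2$ tends to zero with $\err_{T_1}$. Write $\bar g(\beta)$ for the objective with $\Theta_{T_1}$ fixed. By \eqref{small}, we can choose $\delta_1$ and $a$ so that $\E\,\bar g(\beta^*)\le\delta/8$ for large $d$.

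Let $\bar\beta$ solve $\frac{d}{dt}\bar\beta_t=-d^{-1}\nabla\bar g(\bar\beta_t)$ with $\bar\beta_{T_1}=0$, and put $T_2=T_1+C_2d$. Then $|\bar\beta_t|\le LC_2$ up to time $T_2$. By convexity,
\[
\bar g(\bar\beta_{T_2})\le\bar g(\beta^*)+\frac{\Lambda_1^2}{2C_2}.
\]
Choose $C_2$ so that the last term is at most $\delta/8$. The difference $\Delta=\beta-\bar\beta$ satisfies
\[
d\Delta_t=d^{-1}\big(-\Psi(u_t)\langle\Psi(u_t),\Delta_t\rangle\,dt+n_t\,dt+\sigma\Psi(u_t)\,dW_t\big),
\]
where $n_t=\Psi(u_t)\big(\varphi(z_t)-\langle\bar\beta_t,\Psi(u_t)\rangle\big)+\nabla\bar g(\bar\beta_t)$.

Given the data up to $T_1$, the term $n_t$ is a bounded function of $X_t$ with Gaussian mean zero. For $t\ge s+1$, the law of $X_t$ given $X_s$ is within total variation distance $Ce^{-(t-s)}(|X_s|+\sqrt d)$ of $\mathcal N(0,I_d)$. It follows that
\[
\sup_{t\le T_2}\E\Big|d^{-1}\int_{T_1}^tn_s\,ds\Big|^2=O\Big(\frac{\log d}{d}\Big).
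\]
The stochastic integral has second moment $O(1/d)$. Gronwall's inequality gives $\E|\Delta_{T_2}|^2\to0$. Since $\bar g(\beta)\le2\bar g(\bar\beta)+L^2|\Delta|^2$, Theorem \ref{T:function} follows. \qed

\section{Convergence Analysis and Insights}\label{S:insights}

\emph{The source of the signal.} In networks (b) and (c), the map $\Psi$ is odd. If $\varphi$ is even, then $\E[\varphi(U^\top X)f(X,\theta)]=0$ for every $\theta$. The objective $\bar g$ then depends on neither $U$ nor $\Theta$, and the descent term in \eqref{decomp} is identically zero. Theorems \ref{T:main} and \ref{T:links} still apply, so the subspace is found entirely by the fluctuation term.

Step 3 of Lemma \ref{L:drift} shows how this happens. The output layer is an exponentially weighted memory of the recent labels. Backpropagation multiplies this memory by the current label, and so compares labels at nearby inputs. For network (b), formulas \eqref{score} and \eqref{balanced} identify $A$, when $\varphi$ is smooth, as a positive mixture over $\rho$ of the matrices $\E[\nabla\varphi(Z)\nabla\varphi(Z')^\top]$. These matrices see every direction on which $\varphi$ depends. In this way a pointwise loss obtains the kind of information that the temporal-difference loss of \cite{CMM} supplies by design.

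\emph{Optimality.} Let $\sigma>0$ and $d\ge8N$, and consider any estimator $\Theta$ based on the data up to time $T$. Fix $U^0$ and $s\in(0,1]$. Replace the first column $U^0_1$ by $\sqrt{1-s^2}\,U_1^0+sn$, where $n$ is uniform on the unit sphere orthogonal to $U^0$. By Girsanov's theorem, the relative entropy of the data with respect to the model $U^0$ is at most
\[
I_T=\frac{T}{\sigma^2}\min\{2,\ \mathrm{Lip}(\varphi)^2s^2\}.
\]
If $\err\le s^2/4$, then $n$ lies within distance $1/2$ of the span of $\Theta$ and $U_1^0$. For a fixed $\Theta$, this has probability at most $e^{-cd}$. Fano's inequality therefore bounds the probability of success by $(I_T+\log2)/(cd)$.

So every method needs a time of order $\sigma^2d$. For Lipschitz links, every method has squared error at least of order $d/T$ in the worst case. Corollary \ref{C:rates} matches the second bound, and matches the first up to a logarithm.

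\emph{Scope.} The results use the isotropic Ornstein--Uhlenbeck input, the orthonormal first layer, and a small output scale $\eps$. We have not optimized the powers of $N$. The failure probability $N^Cd\alpha_0$ in \eqref{main2} can be made arbitrarily small, but we do not prove almost sure convergence.

\section{Conclusion}

Trained on a single trajectory with the square loss, SGDCT recovers the hidden subspace of every bounded multi-index drift from a random start. It does so in nearly linear time, and then converges at the optimal rate. The exponents that govern learning from independent samples play no role. The reason is that the dependence in the data, which the classical theory treats as an error term, makes the averaged dynamics contract globally towards the hidden subspace. Extending this to other input diffusions and to random walks on the hypercube remains open.

\appendix
\section{Preliminary Estimates}\label{S:app}

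\subsection{Moment bounds}

We first check that \eqref{alg} is well posed. Its coefficients are locally Lipschitz. By It\^o's formula, $E=\Theta^\top\Theta-I$ satisfies
\[
dE=-\alpha(Euq^\top+qu^\top E)\,dR-\tfrac12\alpha^2\sigma^2|X^\perp|^2(Eqq^\top+qq^\top E)\,dt .
\]
This equation is linear and $E_0=0$, so $E\equiv0$. The equation for $b$ has linear growth. Hence there is a unique global solution.

\begin{proof}[Proof of Lemma \ref{L:mom}]
For both systems, if $|\eps|L^2\le\lambda/4$, then
\[
\dr(|b|^2)=-2\lambda|b|^2+2\langle b,\Psi\rangle\ell+\sigma^2|\Psi|^2\le C-\lambda|b|^2 .
\]
For $0<k\le\lambda/(4L^2)$, It\^o's formula gives
\[
\dr(e^{k|b|^2})\le k\big(C-\tfrac\lambda2|b|^2\big)e^{k|b|^2}.
\]
This has two consequences. Taking $k=2n\kappa$, we get $\dr(e^{2n\kappa|b|^2})\le C-2e^{2n\kappa|b|^2}$. The associated supermartingale also gives
\begin{equation}\label{expint}
\E\exp\Big(\frac{k\lambda}{2}\int_0^t|b_s|^2ds\Big)\le e^{k|b_0|^2+Ckt}.
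\end{equation}

Next, $\dr(|z|^{2n})\le K-\frac32|z|^{2n}$. For the algorithm, $\xi$ has drift $-2\xi$ and quadratic variation rate $8(1+\xi/\sqrt d)$, so $\dr(\xi^{4n})\le C-2\xi^{4n}$.

In both systems the coefficient of $q\,dR$ in $du$ is at most $3a_*(1+|\xi|)$ in absolute value. Also $|q|\le L|b|$ and $|\ell|\le C(1+|b|)$, and the last term of \eqref{du} decreases $|u|$. Young's inequality gives
\[
\dr(|u|^{2n})\le K-\tfrac32|u|^{2n}+C\big(a_*(1+|\xi|)(1+|b|^2)\big)^{2n}.
\]
For small $a_*$, the last term is at most $1+\xi^{4n}+e^{2n\kappa|b|^2}$. Adding the four inequalities proves $\dr(\W_n)\le K-\W_n$.

Finally, $z_0$ and $u_0$ are standard Gaussian, and the moments of $\xi_0$ are bounded uniformly in $d$. So $\E\W_n(0)\le K$, and the uniform bound follows.
\end{proof}

\subsection{Poisson PDE}

The frozen system is degenerate, and we need bounds that are polynomial in $N$. We therefore construct the solution directly.

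\begin{proof}[Proof of Lemma \ref{L:poisson}]
Let $P_t(y,\pi)=\E[h(y_t,\pi)\mid y_0=y]$ for the frozen system, where $\|\Theta\|\le3$ and $|a|,|\eps|\le3a_*$. Lemma \ref{L:mom} gives $|P_t|\le K\omega^m$, with $\omega$ evaluated at $y$.

\emph{Step 1: derivatives of the flow.} Let $J=(J^u,J^b)$ be a derivative of order at most four of $(u_t,b_t)$ with respect to $(u_0,b_0,\pi)$, in unit directions. It satisfies
\begin{align*}
dJ^u&=(-J^u+G_1J+f_1)\,dt+(G_2J+f_2)\,dW+f_3\,dB,\\
dJ^b&=(-\lambda J^b+\varphi(z)D\Psi(u)J^u+G_3J+f_4)\,dt+(\sigma D\Psi(u)J^u+f_5)\,dW .
\end{align*}
Each $G_j$ contains a factor $a$ or $\eps$, and
\[
\|G_1\|+\|G_2\|^2+\|G_3\|\le Ca_*(1+|b|^2).
\]
The forcing $f=(f_1,\dots,f_5)$ is bounded by a polynomial in $|b|$ and the derivatives of lower order. The term $f_3$ occurs only for a first derivative in $\Theta$, and then $|f_3|\le\sqrt2$. So no constant depends on $d$. For a first derivative in $(u_0,b_0)$, the forcing vanishes.

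Fix $p\ge2$, and use the norm $|J|_*^2=\Lambda|J^u|^2+|J^b|^2$. If $\Lambda=\Lambda(p,L,\lambda)$ is large, the two terms containing $D\Psi(u)J^u$ are absorbed by the linear damping. With $c_0=\frac12\min\{1,\lambda\}$, the It\^o and Young inequalities give
\[
\dr(|J|_*^p)\le\big(-pc_0+Ca_*(1+|b|^2)\big)|J|_*^p+C|f|^p .
\]
Put $\mathcal R_t=\exp\big(Ca_*\int_0^t(1+|b_s|^2)ds\big)$. Then
\[
\E\big[\mathcal R_t^{-1}|J_t|_*^p\big]\le e^{-pc_0t}|J_0|_*^p+C\sup_{s\le t}\E|f_s|^p .
\]
By \eqref{expint}, $\E\mathcal R_t\le e^{Ca_*(t+|b_0|^2)}\le\omega\,e^{Ca_*t}$ for small $a_*$. The Cauchy--Schwarz inequality now bounds $\E|J_t|^{p/2}$, and we proceed by induction on the order. Only finitely many values of $p$ are needed.

Difference quotients satisfy equations of the same form, with $|b|^2$ replaced by its sum over the solutions being compared. The same estimates therefore justify differentiation under the expectation. Since $h$ and its derivatives grow polynomially,
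\begin{align}
\|D^j_{(u,b,\pi)}P_t\|&\le K\omega^me^{Ca_*t},\qquad j\le4,\label{grow}\\
\|D_{(u,b)}P_t\|&\le K\omega^me^{-c_0t/2}.\label{contract}
\end{align}

\emph{Step 2: convergence.} Let $G_t(z)=P_t((z,0,0),\pi)$, so that $|G_t(z)|\le K(1+|z|)^m$. By the Markov property and \eqref{contract},
\[
|P_{2t}(y)-\E\,G_t(z_t)|\le K\omega^me^{-c_0t/2}.
\]
The law of $z_t$ is $\mathcal N(e^{-t}z,(1-e^{-2t})I)$. Differentiating its density shows that, for $t\ge1$, the gradient of $\E\,G_t(z_t)$ in $z$ is at most $Ke^{-t}(1+|z|)^m$. Hence $|P_t(y)-P_t(0)|\le K\omega^me^{-ct}$, with $c$ independent of $a_*$. Apply this at the random point $y_s$ and use Lemma \ref{L:mom}. We obtain
\begin{equation}\label{cauchy}
|P_{t+s}(y)-P_t(y)|\le K\omega^me^{-ct}\qquad\text{for all }s,t\ge0 .
\end{equation}
So $P_t$ converges to a limit $\bar h(\pi)$ that does not depend on $y$.

\emph{Step 3: interpolation.} We use the Landau--Kolmogorov inequality. If a function on an interval of fixed length is bounded by $A_0$ and its fourth derivative is bounded by $A_4$, then its $j$-th derivative is bounded by $C(A_0+A_0^{1-j/4}A_4^{j/4})$.

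Let $\|\Theta\|<2$ and $|a|,|\eps|<2a_*$. For $s\in[0,1]$, apply the inequality to $P_{t+s}-P_t$ along segments of length $a_*$ in the variables $(u,b,\pi)$. The bound $A_0$ comes from \eqref{cauchy}, and $A_4$ from \eqref{grow}. If $a_*$ is small, the derivatives of order $j\le3$ decay exponentially in $t$. Mixed derivatives follow by polarization. Summing over unit time intervals,
\[
\|D^j_{(u,b,\pi)}(P_t-\bar h)\|\le K\omega^me^{-ct},\qquad j\le3 .
\]
Taking $t=0$ and $y=0$ gives the bounds on $\bar h$. Integrating in $t$ gives the stated bounds for
\[
\chi(y,\pi)=\int_0^\infty\big(P_t(y,\pi)-\bar h(\pi)\big)\,dt .
\]

Because $\varphi$ is smooth, Steps 1 and 3 can be repeated with $z$ among the variables. This only adds forcing terms and changes the prefactors. So $\chi$ is $C^3$ in all variables, with derivatives bounded on bounded sets. The size of its $z$-derivatives is not used in the paper. Finally, the Markov property shows that $\chi(y_t,\pi)+\int_0^t(h-\bar h)\,ds$ is a martingale. It\^o's formula then gives $\mathcal L_\pi\chi=\bar h-h$.
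\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} E. Abbe, E. Boix-Adser\`a and T. Misiakiewicz. SGD learning on neural networks: leap complexity and saddle-to-saddle dynamics. \emph{Conference on Learning Theory}, 2023.

\bibitem{Arn} L. Arnaboldi, Y. Dandi, F. Krzakala, L. Pesce and L. Stephan. Repetita iuvant: data repetition allows SGD to learn high-dimensional multi-index functions. arXiv:2405.15459.

\bibitem{BGJ} G. Ben Arous, R. Gheissari and A. Jagannath. Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.} 22, 2021.

\bibitem{BBP} A. Bietti, J. Bruna and L. Pillaud-Vivien. On learning Gaussian multi-index models with gradient flow. arXiv:2310.19793.

\bibitem{BDS} S. Bourguin, S. S. Dhama and K. Spiliopoulos. Quantitative fluctuation analysis for continuous-time stochastic gradient descent via Malliavin calculus. arXiv:2603.07149.

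\bibitem{BMOS} N. Bshouty, E. Mossel, R. O'Donnell and R. Servedio. Learning DNF from random walks. \emph{J. Comput. System Sci.} 71, 2005.

\bibitem{CMM} E. Cornacchia, D. Mikulincer and E. Mossel. The benefits of temporal correlations: SGD learns $k$-juntas from random walks efficiently. arXiv:2605.10237.

\bibitem{DLB} A. Damian, J. D. Lee and J. Bruna. The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.

\bibitem{DPLB} A. Damian, L. Pillaud-Vivien, J. D. Lee and J. Bruna. Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

\bibitem{Dandi} Y. Dandi, E. Troiani, L. Arnaboldi, L. Pesce, L. Zdeborov\'a and F. Krzakala. The benefits of reusing batches for gradient descent in two-layer networks: breaking the curse of information and leap exponents. arXiv:2402.03220.

\bibitem{HJPS} M. Hristache, A. Juditsky, J. Polzehl and V. Spokoiny. Structure adaptive approach for dimension reduction. \emph{Ann. Statist.} 29, 2001.

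\bibitem{Kushner} H. J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.

\bibitem{Lee} J. D. Lee, K. Oko, T. Suzuki and D. Wu. Neural network learns low-dimensional polynomials with SGD near the information-theoretic limit. arXiv:2406.01581.

\bibitem{Oja} E. Oja. Neural networks, principal components, and subspaces. \emph{Int. J. Neural Systems} 1, 1989.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov. On Poisson equation and diffusion approximation 2. \emph{Ann. Probab.} 31, 2003.

\bibitem{SS17} J. Sirignano and K. Spiliopoulos. Stochastic gradient descent in continuous time. \emph{SIAM J. Financial Math.} 8, 2017.

\bibitem{SS20} J. Sirignano and K. Spiliopoulos. Stochastic gradient descent in continuous time: a central limit theorem. \emph{Stochastic Systems} 10, 2020.

\bibitem{TME} K. C. Tsiolis, A. Mousavi-Hosseini and M. A. Erdogdu. From information to generative exponent: learning rate induces phase transitions in SGD. arXiv:2510.21020.

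\bibitem{WH} W. Wiegerinck and T. Heskes. How dependencies between successive examples affect on-line learning. \emph{Neural Computation} 8, 1996.

\bibitem{ZWFL} B. Zhang, Z. Wang, H. Fu and J. D. Lee. Neural networks learn generic multi-index models near information-theoretic limit. arXiv:2511.15120.

\end{thebibliography}
\end{document}
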